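\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calS}{\mathscr{S}}
\newcommand{\g}{\gamma}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title{A short proof of the non-adapted It\^o formula in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pronk and Veraar established an It\^o formula for Skorohod integral processes
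with values in a \umd{} Banach space of type $2$. We give a short proof of their
theorem which uses neither a second order Taylor expansion nor quadratic
variation. The fundamental theorem of calculus is applied along the chords of
the process and is followed by one Gaussian integration by parts. Both trace
terms come out of this step, and the factor $\frac12$ appears as
$\int_0^1\theta\,d\theta$. The assumption that the process has continuous paths
turns out to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

The change of variables formula for the Skorohod integral is a basic result of
anticipating stochastic calculus (see \cite{NP,Ust} and the monograph
\cite{Nualart}). It concerns processes
\[\zeta_t=\zeta_0+\int_0^t v(s)\,ds+\delta(\one_{[0,t]}u)\]
whose data need not be adapted, and it differs from the classical It\^o formula
by a term containing a one-sided trace $D^-\zeta$ of the Malliavin derivative.
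The Hilbert space-valued case was treated in \cite{GrPar}. For \umd{} Banach
spaces, the adapted formula was proved in \cite{BNVW}, and the Skorohod integral
was developed in \cite{Maas,MvN}. The paper \cite{PV} of Pronk and Veraar
culminates in the non-adapted formula for $F(\zeta_t)$, where $\zeta$ takes
values in a \umd{} space of type $2$ (see \cite[Theorem 5.7]{PV}).

The proof in \cite{PV}, like its scalar model \cite[Theorem 3.2.2]{Nualart},
expands $F$ to second order along a partition. Its largest part is a limit
theorem for weighted quadratic variations of Skorohod integrals
\cite[Lemmas 5.1, 5.2 and Theorem 5.3]{PV}. The first order terms need another
limit theorem \cite[Lemma 5.6]{PV} and a vector-valued chain rule
\cite[Proposition 3.8]{PV}, which in turn rests on a weak characterization of
Gaussian Sobolev spaces \cite[Theorem 3.3]{PV}.

In this paper we prove the theorem without any of these results. For $a<b$ put
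$\xi^\theta=(1-\theta)\zeta_a+\theta\zeta_b$. We start from the exact identity
\begin{equation}\label{eq:chord}
F(\zeta_b)-F(\zeta_a)=\int_0^1\lb\zeta_b-\zeta_a,F'(\xi^\theta)\rb\,d\theta .
\end{equation}
The increment enters the pairing linearly, so one integration by parts removes
the Skorohod integral. This brings in $D_s\xi^\theta$ for $a<s<b$. As a function
of $t$, the derivative $D_s\zeta_t$ is continuous in mean square except for a
jump of size $u(s)$ at $t=s$, where its left limit is $(D^-\zeta)(s)$. Hence
$D_s\xi^\theta$ tends to $(D^-\zeta)(s)+\theta u(s)$ when $(a,b)$ shrinks to
$s$. Averaging over $\theta$ gives $D^-\zeta+\frac12u$, which accounts for both
second order terms. There is no remainder to estimate, and the passage to the
limit is by dominated convergence.

The separate ingredients are known. Riemann sums averaged along chords occur in
\cite{Yor} and, in regularized form, in \cite{GNRV}. Interpolation followed by
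Malliavin integration by parts is a standard device in limit theorems (see for
instance \cite{NY}). It\^o formulas have also been verified by testing against
smooth random variables, without quadratic variation. This is done in \cite{HJT}
for finite dimensional Gaussian processes by means of their Gaussian marginals
(see also \cite{Fontes}), a tool which is not available for $\zeta$. What we
contribute is the combination of \eqref{eq:chord} with the jump of $D_s\zeta_t$.
We have not found this argument in the literature, even for real-valued Skorohod
integral processes.

Section \ref{sec:prel} fixes the notation. Apart from elementary properties of
$\g$-norms and of $D$, we quote two results: the type $2$ embedding
\eqref{eq:type2} and the boundedness of $\delta$ in Proposition \ref{prop:delta}.
Both predate \cite{PV}, where they already serve to define $\zeta$. It\^o's
formula is stated and proved in Section \ref{sec:Ito}. Our three lemmas are
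variants of standard calculus rules (compare
\cite[Proposition 4.4, Lemmas 4.9 and 5.5]{PV}), and we prove them in full.

\section{Preliminaries}\label{sec:prel}

We work over the real numbers. Throughout, $T>0$, $U$ is a separable Hilbert
space and $H=L^2(0,T;U)$. The probability space $(\Omega,\mathscr F,\mathbb P)$
carries an isonormal Gaussian process $W$ on $H$ which generates $\mathscr F$.
The letters $E$ and $X$ denote Banach spaces.

\subsection{$\g$-radonifying operators and traces}

Let $K$ be a separable Hilbert space with orthonormal basis $(k_j)$, and let
$(\g_j)$ be independent standard Gaussian variables. The space $\g(K,X)$ is the
completion of the span of the operators $k\otimes x=\lb k,\cdot\rb x$ for the
norm $\|R\|_\g=(\E\|\sum_j\g_jRk_j\|^2)^{1/2}$. This norm dominates the operator
norm, and $\|BRC\|_\g\le\|B\|\,\|R\|_\g\|C\|$ for bounded operators $B$ and $C$
(see \cite{Neerven}). As a closed subspace of an $X$-valued $L^2$-space,
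$\g(K,X)$ is \umd{} whenever $X$ is. By Fubini's theorem, exchanging the two
arguments defines an isometry
\[I:\g(K_1,\g(K_2,X))\to\g(K_2,\g(K_1,X)).\]

For $R,S\in\g(K,E)$ and $B\in\calL(E,E^*)$ put
\[\lb R,BS\rb_{\Tr}=\sum_j\lb Rk_j,BSk_j\rb
=\E\Big\lb\sum_j\g_jRk_j,\,B\sum_j\g_jSk_j\Big\rb.\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tracebound}
|\lb R,BS\rb_{\Tr}|\le\|B\|\,\|R\|_\g\|S\|_\g .
\end{equation}

If $E$ has type $2$, then identifying a function $f$ with the operator
$h\mapsto\int_0^Tf(s)h(s)\,ds$ gives a continuous embedding
(see \cite[Theorem 11.6]{Neerven})
\begin{equation}\label{eq:type2}
L^2(0,T;\g(U,E))\hookrightarrow\g(H,E).
\end{equation}
In that case, for $f,g\in L^2(0,T;\g(U,E))$ and $B\in\calL(E,E^*)$,
\begin{equation}\label{eq:traceint}
\lb f,Bg\rb_{\Tr}=\int_0^T\lb f(s),Bg(s)\rb_{\Tr}\,ds .
\end{equation}
Indeed, both sides are bounded bilinear forms in $(f,g)$. They both equal
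$\lb h,k\rb_H\lb x,By\rb$ for $f=h(\cdot)\otimes x$ and $g=k(\cdot)\otimes y$,
and such functions span a dense subspace.

For an interval $J\subseteq[0,T]$, the rule $(\one_JR)h=R(\one_Jh)$ defines a
contraction on $\g(H,X)$. On functions it is multiplication by $\one_J$.

\subsection{The Malliavin derivative and the Skorohod integral}

Let $\calS$ consist of the random variables $f=\varphi(W(h_1),\dots,W(h_n))$ with
$\varphi\in C_b^\infty(\R^n)$ and $h_i\in H$. For such $f$ and $x\in X$ one sets
\[Df=\sum_{i=1}^n\partial_i\varphi(W(h_1),\dots,W(h_n))\,h_i,
\qquad D(fx)=Df\otimes x.\]
The operator $D$ is closable from $L^2(\Omega;X)$ to $L^2(\Omega;\g(H,X))$
(see \cite{MvN}). For $k=1,2$, the space $\D^{k,2}(X)$ is the closure of
$\calS\otimes X$ for the norm $(\sum_{j=0}^k\E\|D^j\xi\|^2)^{1/2}$. We write
$D_h\xi=(D\xi)h$ for $h\in H$.

Let $p\in\{1,2\}$. An element $w\in L^p(\Omega;\g(H,X))$ belongs to
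$\Dom_{p,X}(\delta)$ if there is a $\delta(w)\in L^p(\Omega;X)$, necessarily
unique, such that
\begin{equation}\label{eq:defdelta}
\E\lb w,DG\rb_{\Tr}=\E\lb\delta(w),G\rb,\qquad G\in\calS\otimes X^*.
\end{equation}
It is immediate from the definitions that $D$ and $\delta$ commute with bounded
operators acting on the target space $X$.

We call $w=f\,(h\otimes x)$, with $f\in\calS$, $h\in H$ and $x\in X$, an
\emph{elementary integrand}. These span a dense subspace of
$\D^{k,2}(\g(H,X))$. Integration by parts for a Gaussian measure on $\R^n$ gives
\begin{equation}\label{eq:gauss}
\E\big[\Phi\,(fW(h)-D_hf)\big]=\E[fD_h\Phi]
\end{equation}
for every $C_b^1$-function $\Phi$ of finitely many $W(h_i)$, with $D\Phi$ given
by the same formula as on $\calS$. In particular,
\begin{equation}\label{eq:deltaelem}
\delta(f\,(h\otimes x))=(fW(h)-D_hf)\,x .
\end{equation}
The following result is the case $p=2$ of \cite[Proposition 6.10]{Maas}.

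\begin{prop}\label{prop:delta}
If $X$ is a \umd{} space, then $\D^{1,2}(\g(H,X))\subseteq\Dom_{2,X}(\delta)$,
and $\delta:\D^{1,2}(\g(H,X))\to L^2(\Omega;X)$ is bounded.
\end{prop}

It allows us to check the next two facts on elementary integrands.

\begin{lemma}\label{lem:delta}
Let $X$ be a \umd{} space.
\begin{enumerate}
\item The map $w\mapsto(\delta(\one_{[0,t]}w))_{t\in[0,T]}$ is bounded from
$\D^{1,2}(\g(H,X))$ to $C([0,T];L^2(\Omega;X))$.
\item If $w\in\D^{2,2}(\g(H,X))$, then $\delta(w)\in\D^{1,2}(X)$ and
$D_h\delta(w)=wh+\delta(D_hw)$ for all $h\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Proposition \ref{prop:delta} gives a bound which is uniform in $t$.
Continuity in $t$ holds for elementary $w$, because $t\mapsto\one_{[0,t]}h$ is
continuous in $H$. It extends to all $w$ by density.

(2) Let $w=f\,(k\otimes x)$ be elementary. By \eqref{eq:deltaelem} and a cut-off
of the factor $W(k)$, one has $\delta(w)\in\D^{1,2}(X)$ and
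\[D_h\delta(w)=\big(f\lb k,h\rb+W(k)D_hf-D_kD_hf\big)x=wh+\delta(D_hw).\]
In other words, $D\delta(w)=w+\delta(IDw)$. By Proposition \ref{prop:delta} for
the \umd{} space $\g(H,X)$, the right-hand side is a bounded map from
$\D^{2,2}(\g(H,X))$ to $L^2(\Omega;\g(H,X))$. Density and the closedness of $D$
finish the proof.
\end{proof}

\section{It\^o's formula for non-adapted processes}\label{sec:Ito}

From now on $E$ is a \umd{} space of type $2$. Put
\[V=L^2(\Omega;\g(U,E)),\qquad Y=L^2(0,T;V)=L^2((0,T)\times\Omega;\g(U,E)).\]
The hypotheses on the data are those of \cite{PV}:
\begin{equation}\label{eq:hyp}
\begin{aligned}
\zeta_0&\in\D^{1,2}(E), & D\zeta_0&\in Y,\\
u&\in\D^{2,2}(L^2(0,T;\g(U,E))),\qquad
 & Du&\in L^2(0,T;\D^{1,2}(\g(U,\g(H,E)))),\\
v&\in\D^{1,2}(L^2(0,T;E)), & Dv&\in L^1(0,T;Y).
\end{aligned}
\end{equation}
Note that $u\in Y$, that $u\in\D^{2,2}(\g(H,E))$ by \eqref{eq:type2}, and that
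$v\in L^2(0,T;\D^{1,2}(E))$ by Fubini's theorem. The second column says that for
$\xi=\zeta_0$, $\xi=u$ and $\xi=v(r)$, the derivative is represented by a
function $s\mapsto D_s\xi$, in the sense that
\begin{equation}\label{eq:kernel}
D_h\xi=\int_0^T(D_s\xi)h(s)\,ds,\qquad h\in H,
\end{equation}
and that $s\mapsto D_s\zeta_0$, $s\mapsto D_su$ and
$r\mapsto(s\mapsto D_sv(r))$ lie in the indicated spaces.

Define
\begin{align}
\zeta_t&=\zeta_0+\int_0^tv(r)\,dr+\delta(\one_{[0,t]}u),\label{eq:zeta}\\
A(s,t)&=D_s\zeta_0+\int_0^tD_sv(r)\,dr+\delta(\one_{[0,t]}ID_su).\label{eq:A}
\end{align}
The last term is defined in $V$ for almost all $s$, by Proposition
\ref{prop:delta} with $X=\g(U,E)$. The process $D^-\zeta$ of \cite{PV} is, by its
definition there, the diagonal
\[(D^-\zeta)(s)=A(s,s).\]

\subsection{Preliminary results}

The first lemma splits $D_s\zeta_t$ into a jump and a part which is continuous
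in $t$.

\begin{lemma}\label{lem:Dzeta}
Under \eqref{eq:hyp}, one has $\zeta\in C([0,T];L^2(\Omega;E))$, and
$s\mapsto A(s,\cdot)$ belongs to $L^2(0,T;C([0,T];V))$. In particular,
$D^-\zeta\in Y$. For each $t\in[0,T]$ one has $\zeta_t\in\D^{1,2}(E)$, and
$D\zeta_t$ is represented by the following element of $Y$:
\begin{equation}\label{eq:jump}
D_s\zeta_t=\one_{[0,t]}(s)u(s)+A(s,t).
\end{equation}
\end{lemma}

\begin{proof}
The continuity of $\zeta$ follows from Lemma \ref{lem:delta}(1). Each term of
\eqref{eq:A} lies in $L^2(0,T;C([0,T];V))$. The first does not depend on $t$. For
the third, apply Lemma \ref{lem:delta}(1) with $X=\g(U,E)$. For the second, use
Minkowski's inequality:
\[\Big(\int_0^T\Big(\int_0^T\|D_sv(r)\|_V\,dr\Big)^2ds\Big)^{1/2}
\le\|Dv\|_{L^1(0,T;Y)}.\]
Since evaluation $C([0,T];V)\times[0,T]\to V$ is continuous, $s\mapsto A(s,s)$ is
strongly measurable, and hence it belongs to $Y$.

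The drift in \eqref{eq:zeta} is a Bochner integral in $\D^{1,2}(E)$. So Lemma
\ref{lem:delta}(2) gives $\zeta_t\in\D^{1,2}(E)$ and
\[D_h\zeta_t=(\one_{[0,t]}u)h+D_h\zeta_0+\int_0^tD_hv(r)\,dr
+\delta(\one_{[0,t]}D_hu),\qquad h\in H.\]
Insert \eqref{eq:kernel} in the last three terms and move the $ds$-integral to
the outside. For $v$ this is Fubini's theorem. For $u$ it is allowed because
\eqref{eq:kernel} is a Bochner integral in $\D^{1,2}(\g(H,E))$, on which
$\delta(\one_{[0,t]}\,\cdot\,)$ is bounded. The three terms add up to
$\int_0^TA(s,t)h(s)\,ds$, which proves \eqref{eq:jump}.
\end{proof}

Let $F:E\to\R$ be of class $C^2$ in the Fr\'echet sense, with $F':E\to E^*$ and
$F'':E\to\calL(E,E^*)$ bounded. If $\mu$ is a finite measure and $y_n\to y$ in
$L^2(\mu;E)$, then dominated convergence along almost everywhere convergent
subsequences shows that
\begin{equation}\label{eq:cont}
\int\|F^{(k)}(y_n)-F^{(k)}(y)\|\,|g|\,d\mu\to0,\qquad g\in L^1(\mu),\ k=1,2.
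\end{equation}

\begin{lemma}[Integration by parts]\label{lem:ibp}
For $G\in\calS$, $\xi\in\D^{1,2}(E)$ and $w\in\D^{1,2}(\g(H,E))$,
\[\E\big[G\lb\delta(w),F'(\xi)\rb\big]
=\E\big[\lb w(DG),F'(\xi)\rb+G\lb w,F''(\xi)D\xi\rb_{\Tr}\big].\]
\end{lemma}

\begin{proof}
The random variables $G$ and $\|DG\|_H$ are bounded. By Proposition
\ref{prop:delta} and \eqref{eq:tracebound}, both sides are bounded linear
functionals of $w$, so we may take $w=f\,(h\otimes x)$ elementary. By
\eqref{eq:tracebound} and \eqref{eq:cont}, both sides are continuous in
$\xi\in\D^{1,2}(E)$, so we may take $\xi\in\calS\otimes E$. Then
$\Phi=G\lb x,F'(\xi)\rb$ is a $C_b^1$-function of finitely many $W(h_i)$, and
ordinary calculus gives
\[D_h\Phi=(D_hG)\lb x,F'(\xi)\rb+G\lb x,F''(\xi)D_h\xi\rb .\]
In view of \eqref{eq:deltaelem}, the assertion is now \eqref{eq:gauss}.
\end{proof}

\subsection{Statement and proof of the formula}

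In time integrals, $\zeta$ is regarded as an element of
$L^2((0,T)\times\Omega;E)$, as Lemma \ref{lem:Dzeta} permits. Every jointly
measurable version of $\zeta$ represents this element. In particular, so does a
version with continuous paths if there is one.

\begin{thrm}[It\^o's formula]\label{thm:Ito}
Let $E$ be a \umd{} space of type $2$, let $\zeta_0,u,v$ satisfy \eqref{eq:hyp},
and define $\zeta$ by \eqref{eq:zeta}. Let $F:E\to\R$ be of class $C^2$ in the
Fr\'echet sense, with bounded $F'$ and $F''$. Then for every $t\in[0,T]$ the
$U$-valued process
\[\lb F'(\zeta),\one_{[0,t]}u\rb:\ s\mapsto\one_{[0,t]}(s)\,u(s)^*F'(\zeta_s)\]
belongs to $\Dom_{1,\R}(\delta)$, and almost surely
\begin{align*}
F(\zeta_t)&=F(\zeta_0)+\int_0^t\lb v(s),F'(\zeta_s)\rb\,ds
+\delta\big(\lb F'(\zeta),\one_{[0,t]}u\rb\big)\\
&\quad+\frac12\int_0^t\lb u(s),F''(\zeta_s)u(s)\rb_{\Tr}\,ds
+\int_0^t\lb u(s),F''(\zeta_s)(D^-\zeta)(s)\rb_{\Tr}\,ds .
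\end{align*}
\end{thrm}

\begin{rmrk}\
\begin{enumerate}
\item This is \cite[Theorem 5.7]{PV} with one hypothesis omitted, namely that
$\zeta$ has continuous paths.
\item The geometry of $E$ enters only through \eqref{eq:type2} and Proposition
\ref{prop:delta}. If $E$ is a Hilbert space, the former is an identity of
Hilbert--Schmidt norms and the latter follows coordinatewise from the
$L^2$-estimate \cite[Proposition 1.3.1]{Nualart}. In that case the proof uses no
Banach space theory.
\end{enumerate}
\end{rmrk}

\begin{proof}[Proof of Theorem \ref{thm:Ito}]
Fix $t\in(0,T]$ and $G\in\calS$. For $y\in L^2((0,t)\times\Omega;E)$ and
$\eta\in L^2(0,t;V)$ put
\[\Lambda(y,\eta)=\E\int_0^t\Big(\lb Gv(s)+u(s)D_sG,F'(y(s))\rb
+G\lb u(s),F''(y(s))\eta(s)\rb_{\Tr}\Big)\,ds,\]
where $D_sG=(DG)(s)\in U$. This functional is affine in $\eta$. By
\eqref{eq:tracebound} and \eqref{eq:cont} it is jointly continuous, and
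$|\Lambda(y,\eta)|\le C(1+\|\eta\|)$ with $C$ independent of $y$ and $\eta$.

\smallskip
\textit{Step 1: An exact identity.}
Divide $(0,t]$ into $n$ intervals of equal length. For $\theta\in[0,1]$ and $s$
in one of these intervals, say $(a,b]$, define
\begin{align*}
y_n^\theta(s)&=(1-\theta)\zeta_a+\theta\zeta_b,\\
\eta_n^\theta(s)&=(1-\theta)A(s,a)+\theta A(s,b)+\theta u(s).
\end{align*}
On $(a,b]$ the function $y_n^\theta$ has a constant value
$\xi^\theta\in\D^{1,2}(E)$, and \eqref{eq:jump} shows that
$D_s\xi^\theta=\eta_n^\theta(s)$ for almost all $s\in(a,b]$. Write
$\zeta_b-\zeta_a=\int_a^bv(s)\,ds+\delta(\one_{(a,b]}u)$. Lemma \ref{lem:ibp}
with $w=\one_{(a,b]}u$, together with \eqref{eq:traceint}, gives
\[\E\big[G\lb\zeta_b-\zeta_a,F'(\xi^\theta)\rb\big]
=\E\int_a^b\Big(\lb Gv(s)+u(s)D_sG,F'(\xi^\theta)\rb
+G\lb u(s),F''(\xi^\theta)\eta_n^\theta(s)\rb_{\Tr}\Big)\,ds.\]
Integrate over $\theta$, use \eqref{eq:chord} and Fubini's theorem, and sum over
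the $n$ intervals. The result is
\begin{equation}\label{eq:exact}
\E\big[G(F(\zeta_t)-F(\zeta_0))\big]
=\int_0^1\Lambda(y_n^\theta,\eta_n^\theta)\,d\theta,\qquad n\ge1.
\end{equation}

\smallskip
\textit{Step 2: The limit $n\to\infty$.}
Fix $\theta$. Since $\zeta\in C([0,T];L^2(\Omega;E))$, we have
$y_n^\theta\to\zeta$ in $L^2((0,t)\times\Omega;E)$. For almost all $s$ the
function $A(s,\cdot)$ is continuous, so
$\eta_n^\theta(s)\to(D^-\zeta)(s)+\theta u(s)$ in $V$. Moreover,
\[\|\eta_n^\theta(s)\|_V\le\sup_{r\in[0,T]}\|A(s,r)\|_V+\|u(s)\|_V .\]
This bound is independent of $n$ and $\theta$, and it is square integrable in $s$
by Lemma \ref{lem:Dzeta}. Hence $\eta_n^\theta\to D^-\zeta+\theta u$ in
$L^2(0,t;V)$, and the integrands in \eqref{eq:exact} are uniformly bounded. By
dominated convergence, and because $\Lambda$ is affine in $\eta$,
\begin{equation}\label{eq:weak}
\E\big[G(F(\zeta_t)-F(\zeta_0))\big]
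=\int_0^1\Lambda(\zeta,D^-\zeta+\theta u)\,d\theta
=\Lambda\big(\zeta,D^-\zeta+\tfrac12u\big).
\end{equation}

\smallskip
\textit{Step 3: Conclusion.}
Since $u,D^-\zeta\in Y$ and $F',F''$ are bounded, the process
$\lb F'(\zeta),\one_{[0,t]}u\rb$ lies in $L^2(\Omega;H)$, and
\[R=F(\zeta_t)-F(\zeta_0)-\int_0^t\lb v(s),F'(\zeta_s)\rb\,ds
-\int_0^t\big\lb u(s),F''(\zeta_s)\big((D^-\zeta)(s)+\tfrac12u(s)\big)
\big\rb_{\Tr}\,ds\]
lies in $L^1(\Omega)$. Identity \eqref{eq:weak} states that
\[\E[GR]=\E\int_0^t\lb D_sG,u(s)^*F'(\zeta_s)\rb_U\,ds
\qquad\text{for all }G\in\calS .\]
By the definition \eqref{eq:defdelta}, this means that
$\lb F'(\zeta),\one_{[0,t]}u\rb\in\Dom_{1,\R}(\delta)$ and that its Skorohod
integral is $R$.
\end{proof}

\end{document}
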